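\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\rm Br}}
\def\Bi{{\rm Bi}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ker{{\rm Ker}}
\def\NS{{\rm NS}}
\def\rk{{\rm rk}}
\def\tr{{\rm tr}}
\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\Or{{\rm O}}
\def\H{{\rm H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\O{{\cal O}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\ov{\overline}
\def\lra{\longrightarrow}

\title{The size of the invariant Brauer group\\ of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invariant Brauer group of a complex abelian variety is an elementary abelian 2-group.
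We show that its largest possible rank in dimension $g\geq 2$ lies between $cg^2/\log g$ and
$g^2/3$, where $c>0$ is a constant, and equals $g-1$ when $g\leq 3$.
For abelian varieties with commutative endomorphism ring the sharp bound is $g-1$ in every dimension.
Over any algebraically closed field of characteristic different from 2 we determine the abelian
varieties $B$ such that the invariant Brauer group vanishes on the isogeny classes of all powers of $B$.
For every other $B$ the largest rank in the isogeny class of $B^m$ is $m^{2-o(1)}$.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over a field $k$, with group law $\mu\colon A\times A\to A$ and projections
$\pi_1,\pi_2\colon A\times A\to A$. The classes $x$ in the Brauer group $\Br(A)$ for which
$\mu^*(x)\in\pi_1^*\Br(A)+\pi_2^*\Br(A)$ form the {\em invariant Brauer group} $\Br_A(A)$.
This is a special case of a construction introduced by Y.~Cao \cite{C18} in his work on strong
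approximation for varieties with a group action.

Throughout the paper $k$ is algebraically closed and ${\rm char}(k)\neq 2$.
Orr, Skorobogatov, Valloni and Zarhin \cite[Thm.~1.1]{OSVZ} proved that
$\Br_A(A)\cong(\Z/2)^{n(A)}$ for an integer
\begin{equation}\label{old}
n(A)\leq \rk\,\End(A)-\rk\,\NS(A).
\end{equation}
(Their statement leaves out the $p$-primary torsion in characteristic $p$. Skorobogatov has since shown
that the whole group is killed by 2, see \cite[Lemma 3.1 and the proof of Thm.~3.2]{Sko}.)
They showed that $n(A)=0$ if $A$ is supersingular, or if ${\rm char}(k)=0$ and $A$ is isogenous to a power
of a CM elliptic curve, and they found complex abelian varieties with $n(A)=1$ in each dimension $g\geq 2$.
Let $g(n)$ be the least dimension of a complex abelian variety $A$ with $n(A)=n$.
The bound (\ref{old}) and the additivity of $n(A)$ in products give
$$\sqrt n\leq g(n)\leq 2n.$$
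The introduction of \cite{OSVZ} raises the problem of finding $g(n)$, and asks whether
$n(A)=2$ is possible for an abelian surface. We are not aware of later work on these questions.

In this paper we determine $g(n)$ up to a factor of order $\sqrt{\log n}$, and show that the answer to the
second question is negative. We begin with upper bounds.

\begin{theo}\label{a}
Let $A$ be an abelian variety of dimension $g\geq 1$ over $k$.

{\rm (i)} We have $n(A)<g^2/2$. If ${\rm char}(k)=0$, then $n(A)<g^2/3$.

{\rm (ii)} If $\End(A)$ is commutative, then $n(A)\leq g-1$.

{\rm (iii)} If $\End(A)$ is commutative of rank $2g$, then $A$ is isogenous to an abelian variety $A'$
with $n(A')=g-1$.
\end{theo}

Part (i) is proved in Section \ref{proofs}, and parts (ii) and (iii) in Section \ref{cm}.
By (i), the invariant Brauer group of an abelian surface has order at most 2.
Part (iii) applies to every simple complex abelian variety of CM type, so (ii) is sharp in every dimension,
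and $n(A)$ is unbounded already for simple abelian varieties.

One might expect from this that $g-1$ is an upper bound in general. Our main result shows that this is far
from the truth. Call a non-zero abelian variety $B$ {\em exceptional} if it is isogenous to a power of a simple
abelian variety and $\rk\,\End(B)\geq 2\dim(B)^2$. In characteristic 0 a simple abelian variety $B_0$
has $\rk\,\End(B_0)\leq 2\dim(B_0)$, so $B$ is exceptional exactly when it is isogenous to a power of a CM
elliptic curve. In characteristic $p$ the supersingular abelian varieties are also exceptional, and so are
the abelian varieties over $\ov\F_p$ whose endomorphism algebra has an imaginary quadratic field as its centre.

\begin{theo}\label{b}
Let $B$ be an abelian variety of dimension $b\geq 1$ over $k$.

{\rm (i)} If $B$ is exceptional, then $\Br_A(A)=0$ for every $A$ isogenous to a power of $B$.

{\rm (ii)} If $B$ is not exceptional, then for every $m\geq 2$ there is an abelian variety $A$ isogenous to
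$B^m$ such that
$$n(A)\geq \frac{m^2}{(200\,b)^2\log_2 m}-3bm.$$
\end{theo}

Part (i) is Proposition \ref{vanish}; it contains the two vanishing results of \cite{OSVZ} recalled above.
Part (ii) is proved in Section \ref{construction}. Applying it to a complex elliptic curve without
complex multiplication we obtain the following statement, proved in Section~\ref{gn}.

\begin{theo}\label{c}
There are constants $c,C>0$ with the following properties.

{\rm (i)} For $g\geq 2$ the maximum $N(g)$ of $n(A)$ over the complex abelian varieties of dimension $g$ satisfies
$$\max\Bigl(g-1,\ \frac{c\,g^2}{\log g}\Bigr)\leq N(g)<\frac{g^2}{3}.$$

{\rm (ii)} For $n\geq 1$ we have
$$\sqrt{3n}<g(n)\leq\min\bigl(n+1,\ C\sqrt{n\log(n+1)}\bigr).$$
In particular, $g(1)=2$, $g(2)=3$, $g(3)=4$, and $g(n)=n^{1/2+o(1)}$.
\end{theo}

This falls short of the exact order of growth: we do not know whether the logarithms can be removed.

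The starting point of all proofs is the description of $\Br_A(A)$ by bilinear forms on the 2-adic Tate module,
which is due to \cite{OSVZ} and is recalled in Section \ref{defi}. The lower bound comes from the familiar
fact that a function of words which is unchanged when the first letter is moved to the end
takes the same value on $xy$ and $yx$. We use it to find 19 subspaces of a vector space over $\F_2$ such that
many bilinear forms vanish on each of them, and all these forms are symmetric.
We then transplant this configuration into the Tate module of an abelian variety isogenous to $B^m$.
The passage between lattices and configurations of subspaces over the residue field is a standard device
of integral representation theory, see for example \cite{GR78}.

\section{Definitions}\label{defi}

Let $\Omega$ be an algebraic closure of $\Q_2$, with ring of integers $\O$. Let $R$ be $\Z_2$ or $\O$, and let
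$V$ be a finite-dimensional vector space over the field of fractions of $R$. A {\em lattice} in $V$ is the
$R$-span of a basis. Since $R$ is a valuation ring, a subspace of $V$ meets a lattice in a direct summand, and
the theorem on elementary divisors holds over $R$. A bar denotes reduction modulo the maximal ideal of $R$, and
a star denotes the dual module.

Write $\Bi(V)=V^*\otimes V^*$ for the space of bilinear forms on $V$, and $\tau$ for the involution that
exchanges the arguments. For a lattice $T\subset V$ and a subspace $H\subset\Bi(V)$ put
$$L(H,T)=H\cap(T^*\otimes T^*).$$
Let $h(H)$ be the dimension of the space of symmetric forms in $H$. Let $d(H,T)$ be the dimension of the image of
$$\ov{L(H,T)}\ \subset\ \ov T^*\otimes\ov T^*\lra S^2(\ov T^*).$$
Here the target is the space of quadratic forms on $\ov T$, and the kernel of the arrow is the space of
alternating forms. The numbers $h$ and $d$ do not change when scalars are extended from $\Z_2$ to $\O$.

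For a finitely generated $\Z_2$-module $M$ with an involution $\tau$ we write $t_i(M)$ for the dimension over
$\F_2$ of the Tate cohomology group $\widehat\H^i(\Z/2,M)$. It depends only on the parity of $i$, and replacing
$\tau$ by $-\tau$ exchanges $t_0$ and $t_1$. If $M$ is free over $\Z_2$ or $\F_2$ with a basis permuted by
$\tau$, then $t_i(M)$ is at most the number of fixed basis vectors. An exact sequence
$0\to M'\to M\to M''\to 0$ gives
\begin{equation}\label{les}
t_{i+1}(M')\geq t_i(M'')-t_i(M).
\end{equation}

Now let $A$ be an abelian variety of dimension $g$ over $k$. Let $T_A$ be its 2-adic Tate module and let
$V_A=T_A\otimes\Q_2$. Fix an isomorphism $\Z_2(1)\cong\Z_2$. The Weil pairing identifies
$\Hom(A,A^\vee)\otimes\Q_2$ with a $\tau$-stable subspace $H_A\subset\Bi(V_A)$. Under this identification
$\Hom(A,A^\vee)\otimes\Z_2$ becomes $L_A=L(H_A,T_A)$, the involution $\phi\mapsto\phi^\vee$ becomes $-\tau$, and
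$\NS(A)\otimes\Z_2$ becomes the module of alternating forms in $L_A$, see \cite[\S 3.1]{OSVZ}.
The following proposition restates \cite[Props.~3.5, 3.6]{OSVZ}.

\begin{prop}\label{formula}
We have $n(A)=h(H_A)-d(H_A,T_A)$ and
$$t_0(L_A)-2g\leq n(A)\leq t_0(L_A).$$
\end{prop}
{\em Proof.} Let $\rho=\rk\,\NS(A)$. By \cite[Prop.~3.5]{OSVZ}, the group $\Br_A(A)$ is the quotient of the space of
alternating forms in $\ov L_A$ by the $\rho$-dimensional subspace $\NS(A)/2$. As $\dim\ov L_A=h(H_A)+\rho$, this
gives the equality. By \cite[Prop.~3.6]{OSVZ}, the group $\Br_A(A)$ is the kernel of a homomorphism
$L_A^\tau/(1+\tau)L_A\to(\Z/2)^{2g}$. This gives the inequalities. $\Box$

\medskip

An isogeny $A\to A'$ identifies $(V_A,H_A)$ with $(V_{A'},H_{A'})$. Conversely, a lattice $T$ containing $T_A$
is the Tate module of the quotient of $A$ by the finite subgroup $T/T_A$. Multiplying $T$ by a scalar changes
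neither $d(H_A,T)$ nor the isomorphism class of the module with involution $L(H_A,T)$. So to construct
abelian varieties isogenous to $A$ it is enough to construct lattices in $V_A$.

Let $\cE=\End(A)\otimes\Q_2$, and let $\cC=\cC_A$ be the centraliser of $\cE$ in $\End(V_A)$. Both algebras are
semisimple, and $\cE$ is the centraliser of $\cC$. A polarisation of $A$ gives a non-degenerate alternating form
$e\in H_A$, and $H_A$ consists of the forms $e(x,fy)$ with $f\in\cE$. The adjoint involution $\dagger$ of $e$
preserves $\cE$, hence it also preserves $\cC$. For a left $\cC$-module $V$ define
$$H(V)=\{\beta\in\Bi(V)\,|\,\beta(cx,y)=\beta(x,c^\dagger y)\ \text{for all}\ c\in\cC,\ x,y\in V\}.$$
This space is stable under $\tau$. For $f\in\End(V_A)$, the form $e(x,fy)$ lies in $H(V_A)$ if and only if
$f$ commutes with $\cC$. Thus $H_A=H(V_A)$. The algebra with involution $\cC$ does not change when $A$ is replaced by
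$A^m$ with the product polarisation. Therefore
\begin{equation}\label{power}
H_{A^m}=H(V_A^{\oplus m}).
\end{equation}

\section{Upper bounds}

\subsection{Blocks}

We recall the standard decomposition of $V_A\otimes\Omega$, cf.~\cite[\S 2]{Mil99}. Write $\cE\otimes\Omega$ as the
product of its minimal non-zero $\dagger$-stable two-sided ideals $\cE_j$. This gives an $e$-orthogonal decomposition
$V_A\otimes\Omega=\bigoplus V_j$ and a decomposition $H_A\otimes\Omega=\bigoplus H_j$ with $H_j\subset\Bi(V_j)$.
We call the pairs $(V_j,H_j)$ the {\em blocks} of $A$, and we put
$$v_j=\tfrac12\dim V_j,\qquad h_j=h(H_j).$$
The $v_j$ are positive integers with sum $g$.

Suppose that $\cE_j$ is simple. Then $V_j=U\otimes W$ and $\cE_j=\End(W)$. The involution of $\cE_j$ is
adjoint to a non-degenerate form $e_W$, and $e=e_U\otimes e_W$ on $V_j$, where one of $e_U$, $e_W$ is symmetric and
the other is alternating. We have $H_j=e_U\otimes\Bi(W)$. Put $r=\dim U$ and $w=\dim W$. We say that the block has
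type $\Sp_r$ if $e_U$ is alternating, and type $\Or_r$ if $e_U$ is symmetric.

Otherwise $\cE_j$ has two simple factors exchanged by $\dagger$, and $V_j$ is the direct sum of the isotropic
subspaces $U\otimes W$ and $U^*\otimes W^*$. Here $H_j=H'\oplus\tau H'$, where $H'$ consists of the tensor products
of the canonical pairing on $U\times U^*$ with arbitrary pairings on $W\times W^*$, extended by zero to
$V_j\times V_j$. With $r$ and $w$ as before, we say that the block has type $\GL_r$.

In the following table $\cC_j$ is the factor of $\cC\otimes\Omega$ that acts on $V_j$.

\begin{center}
\setlength\extrarowheight{2pt}
\begin{tabular}{ccccc}
Type & Restriction & $v_j$ & $h_j$ & $\dim\cC_j$\\
$\Sp_r$ & $r$ even & $rw/2$ & $w(w-1)/2$ & $r^2$\\
$\Or_r$ & $w$ even & $rw/2$ & $w(w+1)/2$ & $r^2$\\
$\GL_r$ & none & $rw$ & $w^2$ & $2r^2$
\end{tabular}
\end{center}

The next lemma is essentially known. In characteristic 0 the absence of type $\Or_2$ goes back to
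Shimura \cite[Prop.~15]{Shi63}, see \cite[Lemma 3.17]{OSVZ}.

\begin{lem}\label{types}
There is no block of type $\Or_2$, and there is at most one block of type $\Or_1$.
If ${\rm char}(k)=0$, then there is no block of type $\Or_r$ with $r$ odd.
\end{lem}
{\em Proof.} Let $k_0\subset k$ be a finitely generated field over which $A$, the polarisation and all endomorphisms
of $A$ are defined. Its absolute Galois group $\Gamma$ acts on $V_A$ by elements of $\cC$, and multiplies $e$ by the
cyclotomic character. By the theorems of Tate, Zarhin and Faltings \cite{Tat66,Zar76,Fal84}, the centraliser in
$\End(V_A)$ of any open subgroup of $\Gamma$ is $\cE$.

On a block of type $\Or_2$ the group $\Gamma$ acts through similitudes of $e_U$. An open subgroup preserves both
isotropic lines of $U$, so it commutes with the two corresponding projectors. These are not in $\cE\otimes\Omega$,
which is a contradiction. On two distinct blocks of type $\Or_1$ the group $\Gamma$ would act by characters with the
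same square. An open subgroup would then commute with all linear maps from one block to the other, which is again
impossible.

In characteristic 0 we can assume that $k=\C$ and identify $\Omega$ with $\C$. The complex structure on
$\H_1(A(\C),\R)$ is an invertible element $J\in\cC\otimes\Omega$ with $J^\dagger=-J$. For a block of type $\Or_r$
the form $e_U(x,Jy)$ is non-degenerate and alternating, so $r$ is even. $\Box$

\medskip

Let $T_j$ be the projection of $T_A\otimes\O$ to $V_j$, and put $d_j=d(H_j,T_j)$. Pull-back along the surjection
$T_A\otimes\O\to T_j$ sends $L(H_j,T_j)$ into $L_A\otimes\O$, and it is injective on quadratic forms over the residue
field. Hence $d(H_A,T_A)\geq d_j$, and Proposition \ref{formula} gives
\begin{equation}\label{drop}
n(A)\leq \Bigl(\sum_i h_i\Bigr)-d_j\qquad\text{for every}\ j.
\end{equation}

\subsection{Quadratic forms on a block}

For a block of type $\Or_1$ we have $H_j=\Bi(V_j)$, so
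\begin{equation}\label{O1}
d_j=h_j=v_j(2v_j+1).
\end{equation}
We need to bound $d_j$ from below for two more types. In both proofs we write $v=v_j$, $Z=V_j^*$ and $N=T_j^*$.

\begin{lem}\label{GL1}
For a block of type $\GL_1$ we have $d_j\geq h_j=v_j^2$.
\end{lem}
{\em Proof.} Here $Z=Z_1\oplus Z_2$ with $\dim Z_1=\dim Z_2=v$, and $H_j=(Z_1\otimes Z_2)\oplus(Z_2\otimes Z_1)$.
Put $N_1=N\cap Z_1$ and $N_2=N\cap Z_2$. Apply the theorem on elementary divisors to the injection $N_2\to N/N_1$.
We get a basis $z_1,\ldots,z_v$ of $N_2$, elements $y_1,\ldots,y_v\in N$ that lift a basis of $N/N_1$, and non-zero
elements $b_1|b_2|\ldots|b_v$ of $\O$, such that $x_s=z_s-b_sy_s\in N_1$ for all $s$.

If $b_s$ is not a unit, then $\bar x_s=\bar z_s$, so these $\bar x_s$ are linearly independent. If $b_s$ is a unit,
then by adding an element of $N_1$ to $y_s$ we can give $x_s$ any value in $N_1$. Thus we can arrange that
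$x_1,\ldots,x_v$ is a basis of $N_1$. Then the $x_s$ and the $y_s$ together form a basis of $N$.

The module $L(H_j,T_j)$ contains the elements
\begin{align*}
x_s\otimes z_t&=x_s\otimes x_t+b_t\,x_s\otimes y_t &&(s\leq t),\\
b_s^{-1}(z_s\otimes x_t-x_s\otimes z_t)&=y_s\otimes x_t-(b_t/b_s)\,x_s\otimes y_t &&(s<t).
\end{align*}
They give $v^2$ quadratic forms over the residue field. Each of these contains a monomial that occurs in none of
the others, namely $\bar x_s\bar x_t$ in the first line and $\bar y_s\bar x_t$ in the second. So they are linearly
independent. $\Box$

\begin{lem}\label{Sp2}
For a block of type $\Sp_2$ we have $h_j-d_j\leq(v_j-1)^2/3$.
\end{lem}
{\em Proof.} Here $Z=W^*\oplus W^*$ with $\dim W^*=v$, and $H_j$ is the image of the injective map
$$W^*\otimes W^*\lra Z\otimes Z,\qquad y\otimes z\mapsto (y,0)\otimes(0,z)-(0,y)\otimes(z,0).$$
For a subspace $X\subset Z$ we write $\ov X$ for the reduction of $N\cap X$. Let $Y=W^*\oplus 0$. Choose a
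complement $N'$ to $N\cap Y$ in $N$, and let $Y'$ be the subspace spanned by $N'$. Then
$Y'=\{(\phi y,y)\,|\,y\in W^*\}$ for some $\phi\in\End(W^*)$.

Let $0\leq s\leq v$. Since $\Omega$ is algebraically closed, there is a $\phi$-stable subspace $S\subset W^*$ of
dimension $s$. The space $X=S\oplus S$ is the direct sum of $X\cap Y$ and $X\cap Y'$, both of dimension $s$.
Hence $\ov X$ has dimension $2s$, and its image in $\ov N/\ov Y$ has dimension~$s$.

Let $H_S\subset H_j$ be the image of $S\otimes W^*$. It has dimension $sv$, lies in $X\otimes Z$, and maps to zero in
$(Z/Y)^{\otimes 2}$. So the reduction of $L(H_S,T_j)$ has dimension $sv$, lies in $\ov X\otimes\ov N$, and maps to
zero in $(\ov N/\ov Y)^{\otimes 2}$. An alternating element of $\ov X\otimes\ov N$ lies in $\ov X\otimes\ov X$.
The alternating elements of $\ov X\otimes\ov X$ that map to zero in $(\ov N/\ov Y)^{\otimes 2}$ form a space of
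dimension $\binom{2s}{2}-\binom{s}{2}$. Therefore
$$d_j\geq sv-\binom{2s}{2}+\binom{s}{2}=\frac{(2v+1)^2}{24}-\frac32\Bigl(s-\frac{2v+1}{6}\Bigr)^2.$$
Taking for $s$ an integer nearest to $(2v+1)/6$ we obtain $d_j\geq(v-1)(v+2)/6$. It remains to subtract this from
$h_j=v(v-1)/2$. $\Box$

\subsection{Bounds in terms of the dimension, and vanishing}\label{proofs}

{\em Proof of Theorem \ref{a} (i).} Put $\varepsilon_j=h_j-v_j^2/3$. We claim that every block that is not of type
$\Or_1$ satisfies
\begin{equation}\label{excess}
h_j\leq v_j^2,\qquad \varepsilon_j\leq d_j,
\end{equation}
and that the second inequality is strict unless the type is $\Or_3$. For the types $\GL_1$ and $\Sp_2$ this
follows from Lemmas \ref{GL1} and \ref{Sp2}. Type $\Or_2$ does not occur. For type $\Or_3$ we have $w\geq 2$, so
$h_j\leq 3w^2/4=v_j^2/3$. For all remaining types $w\leq v_j/2$, so $h_j\leq w^2\leq v_j^2/4$. This proves the claim.

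Let $a$ be the value of $v_j$ for the block of type $\Or_1$, with $a=0$ if there is no such block. Suppose that
$a<g$, and number the other blocks $1,2,\ldots$ so that $\varepsilon_1$ is the largest of their $\varepsilon_j$.
Then (\ref{excess}) gives $\varepsilon_j\leq\frac23\min(v_1,v_j)^2\leq\frac23v_1v_j$. Hence
\begin{equation}\label{third}
\Bigl(\sum_{j\geq 1}h_j\Bigr)-d_1\leq\frac13\sum_{j\geq 1}v_j^2+\frac23\sum_{j\geq 2}v_1v_j\leq\frac{(g-a)^2}{3}.
\end{equation}
In characteristic 0, Lemma \ref{types} shows that $a=0$ and that the first inequality is strict. So (\ref{drop}) gives
$n(A)<g^2/3$.

Now let the characteristic be arbitrary. If $a\geq g/3$, we apply (\ref{drop}) to the block of type $\Or_1$. By
(\ref{O1}) and (\ref{excess}) we get $n(A)\leq(g-a)^2\leq 4g^2/9$. If $a<g/3$, then (\ref{drop}), (\ref{O1}) and
(\ref{third}) give $n(A)\leq 3a^2+(g-a)^2/3$. This convex function of $a$ is at most $13g^2/27$ on $[0,g/3]$.
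In both cases $n(A)<g^2/2$. $\Box$

\medskip

In characteristic 0 the last assertion of the next proposition is \cite[Cor.~3.12]{OSVZ}, where it is deduced from
a theorem of Schoen \cite{Sch92}.

\begin{prop}\label{vanish}
A non-zero abelian variety $B$ is exceptional if and only if $\dim\cC_B\leq 2$. In this case $\Br_A(A)=0$ for every
$A$ isogenous to a power of $B$.
\end{prop}
{\em Proof.} Suppose that $B$ is isogenous to a power of a simple abelian variety. Then $\End(B)\otimes\Q$ is
central simple over a number field $F$, and $V_B$ is free over $F\otimes\Q_2$ because the characteristic polynomials
of endomorphisms have rational coefficients \cite[\S 19]{Mum}. Thus $V_B\otimes\Omega$ is a sum of $[F:\Q]$ spaces
$U\otimes W$, one for each simple factor $\End(W)$ of $\cE\otimes\Omega$, and the dimensions of $U$ and $W$ are the
same for all factors. It follows that
$$\dim(\cC_B)\cdot\rk\,\End(B)=4\dim(B)^2.$$
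So such a $B$ is exceptional if and only if $\dim\cC_B\leq 2$.

If $B$ is any non-zero abelian variety with $\dim\cC_B\leq 2$, then the table and Lemma \ref{types} show that $B$ has
just one block, of type $\Or_1$ or $\GL_1$. Different isotypic components of $B$ give different blocks, so $B$ is
isogenous to a power of a simple abelian variety. This proves the first assertion.

If $A$ is isogenous to a positive power of an exceptional $B$, then $\cC_A\cong\cC_B$. So $A$ also has a single block
of type $\Or_1$ or $\GL_1$, and $n(A)=0$ by (\ref{drop}), (\ref{O1}) and Lemma \ref{GL1}. $\Box$

\section{Complex multiplication}\label{cm}

{\em Proof of Theorem \ref{a} (ii).} If $\End(A)$ is commutative, then $w=1$ for all blocks. So type $\Or_r$ does not
occur, a block of type $\Sp_r$ has $h_j=0$, and a block of type $\GL_r$ has $h_j=1$ and $v_j=r$. Hence
$\sum h_j\leq g$, with equality only when all blocks have type $\GL_1$. In that case $d_j\geq 1$ by Lemma \ref{GL1}.
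Now apply (\ref{drop}). $\Box$

\medskip

To reach this bound we take for the Tate module a non-maximal order, as is done for surfaces in \cite[\S 5]{OSVZ}.

\medskip

\noindent{\em Proof of Theorem \ref{a} (iii).} The commutative semisimple algebra $\cE$ has the same dimension as its
faithful module $V_A$. So we can identify $V_A$ with $\cE$, and $\cC=\cE$. All blocks have $r=w=1$. Hence there are $g$
blocks, all of type $\GL_1$, and $h(H_A)=g$. The space $H_A=H(\cE)$ consists of the forms
$\beta_\lambda(x,y)=\lambda(x^\dagger y)$, where $\lambda\colon\cE\to\Q_2$ is linear.

Let $R_+$ and $R_-$ be the sets of elements of the maximal order of $\cE$ that satisfy $u^\dagger=u$ and
$u^\dagger=-u$, respectively. Then $R=R_+\oplus R_-$ is a $\dagger$-stable order of $\cE$, and $u+u^\dagger\in 2R$ for
all $u\in R$. Define
$$T=\Z_2+2R.$$
This is also a $\dagger$-stable order, so $\beta_\lambda\in L(H_A,T)$ if and only if $\lambda(T)\subset\Z_2$. For
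$x=a+2u$, where $a\in\Z_2$ and $u\in R$, we have
$$x^\dagger x-a^2=2a(u+u^\dagger)+4u^\dagger u\in 4R\subset 2T.$$
Thus $\beta_\lambda(x,x)\equiv a^2\lambda(1)\bmod 2$ for all $\beta_\lambda\in L(H_A,T)$. In particular, the reduction of
$\beta_\lambda$ is alternating when $\lambda(1)$ is even, so $d(H_A,T)\leq 1$. By Proposition \ref{formula}, the
abelian variety $A'$ attached to $T$ has $n(A')\geq g-1$. Equality holds by part (ii). $\Box$

\section{Abelian varieties with large invariant Brauer group}

\subsection{A configuration of subspaces}

\begin{prop}\label{words}
For every $\ell\geq 1$ there is a vector space $U$ over $\F_2$ spanned by subspaces $P_1,\ldots,P_{19}$ with the
following properties:

{\rm (i)} $\sum_i\dim P_i=34\cdot 2^\ell$;

{\rm (ii)} every bilinear form on $U$ that vanishes on $P_i\times P_i$ for all $i$ is symmetric;

{\rm (iii)} the space of these forms has dimension at least $4^\ell/(2\ell)$.
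\end{prop}
{\em Proof.} Let $U_0$ be the vector space over $\F_2$ whose basis is the set of words of length $\ell$ in the letters
$0,1$. Let $\omega$ be the standard alternating form on $\F_2^4$, with symplectic basis $e_1,e_2,f_1,f_2$.
Put $U=\F_2^4\otimes U_0$.

The first 15 subspaces are $\Pi\otimes U_0$, where $\Pi$ ranges over the Lagrangian planes in $\F_2^4$. They span $U$,
and each has dimension $2\cdot 2^\ell$. Any bilinear form on $\F_2^4$ can be written as $\omega(\theta x,y)$ for an
endomorphism $\theta$. If it vanishes on all Lagrangian planes, then it vanishes on every pair with $\omega(x,y)=0$.
Then each non-zero vector is an eigenvector of $\theta$, so $\theta$ is a scalar. It follows that the forms on $U$ that
vanish on the first 15 subspaces are exactly the forms $\omega\otimes\beta$, where $\beta$ is a bilinear form on~$U_0$.

The last 4 subspaces are indexed by the ordered pairs of letters $(a,a')$. The subspace attached to $(a,a')$ has
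dimension $2^\ell$, and its basis consists of the vectors
$$e_1\otimes au+e_2\otimes ua',\qquad f_1\otimes a'v+f_2\otimes va,$$
where $u$ and $v$ range over the words of length $\ell-1$. The form $\omega\otimes\beta$ is zero on two vectors of the
same kind. It is zero on a vector of the first kind followed by a vector of the second kind if and only if
\begin{equation}\label{rotate}
\beta(au,a'v)=\beta(ua',va).
\end{equation}
The same two vectors in the opposite order give (\ref{rotate}) with $(a,u)$ and $(a',v)$ exchanged. So the forms that
vanish on all 19 subspaces are the $\omega\otimes\beta$ such that (\ref{rotate}) holds for all $a,a',u,v$.

Regard $\beta(x,y)$ as a function of the word $xy$ of length $2\ell$. Condition (\ref{rotate}) says that this function
does not change when the first letter is moved to the end. Applying this $\ell$ times gives
$\beta(x,y)=\beta(y,x)$. Since $\omega$ is symmetric over $\F_2$, we obtain (ii). The dimension of the space of solutions
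is the number of orbits of a cyclic group of order $2\ell$ on a set of $4^\ell$ words, which gives (iii). $\Box$

\subsection{Three lattices}

Let $W$ be a vector space over $\Q_2$ with three lattices $W_-$, $W_0$, $W_+$. Define
$$M(W_-,W_0,W_+)\subset\Bi(W)$$
as the set of forms $\beta$ such that
$$\beta(W_-,W_+)\subset\Z_2,\qquad\beta(W_+,W_-)\subset\Z_2,\qquad\beta(W_0,W_0)\subset 2\Z_2.$$
This is a $\tau$-stable lattice in $\Bi(W)$.

\begin{prop}\label{three}
Let $U$ be a vector space over $\F_2$ spanned by subspaces $P_1,\ldots,P_s$, and let $w=\sum\dim P_i$. Suppose that the
space of bilinear forms on $U$ that vanish on all $P_i\times P_i$ has dimension $\nu$ and consists of symmetric forms.
Then there are three lattices in a $\Q_2$-vector space of dimension $w$ such that $M=M(W_-,W_0,W_+)$ satisfies
$$t_0(M)\geq\nu-2w,\qquad t_1(M)\geq\nu-2w.$$
\end{prop}
{\em Proof.} Let $I=\sum P_i\otimes P_i\subset U\otimes U$. The quotient $(U\otimes U)/I$ is dual to the space of forms
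in the statement. So it has dimension $\nu$ and $\tau$ acts trivially on it. Both $t_0$ and $t_1$ of $U\otimes U$ are at
most $\dim U\leq w$. By (\ref{les}), both $t_0(I)$ and $t_1(I)$ are at least $\nu-w$.

Choose free $\Z_2$-modules $N_i$ with $\ov N_i=P_i$. Let $N=\bigoplus N_i$, and let $\pi\colon N\to U$ be the natural
surjection. Put $W=N^*\otimes\Q_2$, so that $N\otimes N$ is a lattice in $\Bi(W)$. Define
$$W_-=\bigoplus_i 2^{-i}N_i^*,\qquad W_+=\bigoplus_i 2^{i}N_i^*,$$
and let $W_0\subset N^*$ consist of the linear forms whose reduction modulo 2 factors through~$\pi$.

The forms that are integral on $W_-\times W_+$ and on $W_+\times W_-$ make up the lattice
$$M'=\bigoplus_{i,j}2^{|i-j|}N_i\otimes N_j\ \subset\ N\otimes N.$$
It has a basis permuted by $\tau$ with exactly $w$ fixed vectors. An element of $N\otimes N$ takes even values on
$W_0\times W_0$ if and only if it is killed by $\pi\otimes\pi$. This map kills the summands of $M'$ with $i\neq j$ and
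sends $N_i\otimes N_i$ onto $P_i\otimes P_i$. Hence there is a $\tau$-equivariant exact sequence
$$0\lra M\lra M'\lra I\lra 0.$$
A second application of (\ref{les}) finishes the proof. $\Box$

\subsection{Construction of the Tate module}\label{construction}

We use a 2-adic version of the usual degeneration of a subspace to its initial forms.
Let $V=\bigoplus_{a\in\Z}V_a$ be a finite-dimensional graded vector space over $\Q_2$. The space $\Bi(V)$ is graded by
putting $V_a^*\otimes V_{a'}^*$ in degree $a+a'$, and $\tau$ preserves this grading. For a $\tau$-stable subspace
$H\subset\Bi(V)$, let $H^{\geq s}$ be the space of elements of $H$ whose components of degree less than $s$ are zero.
Let $H^{(s)}$ be the space of components of degree $s$ of the elements of $H^{\geq s}$.

\begin{lem}\label{initial}
Let $T=\bigoplus T_a$, where $T_a$ is a lattice in $V_a$. Then there is a lattice $T'\subset V$ with a
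$\tau$-equivariant isomorphism
$$L(H,T')\cong\bigoplus_s L(H^{(s)},T).$$
\end{lem}
{\em Proof.} Choose $\tau$-equivariant linear sections $\sigma_s\colon H^{(s)}\to H^{\geq s}$ of the projections.
Then $H=\bigoplus\sigma_s(H^{(s)})$. For $q\geq 1$ let $\theta_q$ be the automorphism of $V$ that acts on $V_a$ as
$2^{qa}$. The pull-back $\theta_q^*$ multiplies the forms of degree $s$ by $2^{qs}$. Thus the maps
$2^{-qs}\theta_q^*\sigma_s$ add up to a $\tau$-equivariant isomorphism
$$\iota_q\colon\bigoplus_sH^{(s)}\lra\theta_q^*H\subset\Bi(V),$$
and $\iota_q$ converges to the natural inclusion as $q\to\infty$.

The module $L'=\bigoplus L(H^{(s)},T)$ is a direct summand of $T^*\otimes T^*$. For large $q$ the map $\iota_q$ sends $L'$
into $T^*\otimes T^*$ and agrees with the inclusion modulo 2. Then $\iota_q(L')$ is a direct summand of $T^*\otimes T^*$
that spans $\theta_q^*H$. So it is equal to $L(\theta_q^*H,T)=\theta_q^*L(H,\theta_qT)$, and we can take
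$T'=\theta_qT$. $\Box$

\medskip

For the rest of this subsection $B$ is a non-exceptional abelian variety of dimension $b\geq 1$, and $\cC=\cC_B$.
By Proposition \ref{vanish} we have $\dim\cC\geq 3$.

\begin{lem}\label{lambda}
There are a linear form $\lambda\colon\cC\to\Q_2$ and a sign $\epsilon$ such that $\lambda(1)=0$,
$\lambda(x^\dagger)=\epsilon\lambda(x)$ for all $x\in\cC$, and the bilinear form
$\langle x,y\rangle=\lambda(x^\dagger y)$ is non-degenerate.
\end{lem}
{\em Proof.} Let $\tr$ be the trace on $V_B$. It is $\dagger$-invariant, and the form $\tr(xy)$ is non-degenerate on the
semisimple algebra $\cC$. It is enough to find an invertible $\gamma\in\cC$ with $\gamma^\dagger=\pm\gamma$ and
$\tr(\gamma)=0$, because then we can take $\lambda(x)=\tr(\gamma x)$.

Write $\cC=\Q_2\oplus\cC'\oplus\cC''$, where $\cC'$ consists of the elements of trace zero with $x^\dagger=x$, and $\cC''$
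consists of the elements with $x^\dagger=-x$. This decomposition is orthogonal for $\tr(xy)$, so this form is
non-degenerate on each summand.

If $\cC'\neq 0$, choose $x\in\cC'$ with $\tr(x^2)\neq 0$. The involution is trivial on the commutative algebra $\Q_2[x]$.
The hyperplane $\Ker(\tr)$ in this algebra contains $x$ but not $x^2$, so it is not an ideal. Hence it lies in none of the
finitely many maximal ideals. As $\Q_2$ is infinite, it does not lie in their union, so it contains a unit $\gamma$.

If $\cC'=0$, then $\cC''\neq 0$, and we choose $\gamma\in\cC''$ with $\tr(\gamma^2)\neq 0$. Then $\tr(\gamma)=0$. The element
$\gamma^2$ is fixed by $\dagger$, so it is a non-zero scalar. Thus $\gamma$ is invertible. $\Box$

\begin{prop}\label{embed}
Let $W_-$, $W_0$, $W_+$ be lattices in a $\Q_2$-vector space $W$. There is a lattice $T'$ in the free $\cC$-module
$\cC\otimes W$ such that $L(H(\cC\otimes W),T')$, as a module with involution, has a direct summand isomorphic to
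$M(W_-,W_0,W_+)$ with the involution $\tau$ or $-\tau$.
\end{prop}
{\em Proof.} Take $\lambda$ as in Lemma \ref{lambda}. We have $\langle y,x\rangle=\epsilon\langle x,y\rangle$. The vector
$1$ is isotropic, and its orthogonal complement is $\Ker(\lambda)$. Write $\Ker(\lambda)=\Q_2\oplus D$. Then
$\langle\ ,\ \rangle$ is non-degenerate on $D$, and $D\neq 0$ because $\dim\cC\geq 3$. Choose a lattice $\Delta\subset D$.
After multiplying $\lambda$ by a scalar we can assume that the values of $\langle\ ,\ \rangle$ on $\Delta\times\Delta$
generate $\frac12\Z_2$. Choose $z\in\cC$ with $\lambda(z)=1$.

We grade $V=\cC\otimes W$ by
$$V_{-1}=1\otimes W,\qquad V_0=D\otimes W,\qquad V_1=z\otimes W,$$
and consider the lattice
$$T=(1\otimes W_-)\oplus(\Delta\otimes W_0)\oplus(z\otimes W_+).$$
Let $H=H(V)$. By Lemma \ref{initial} it is enough to identify $L(H^{(0)},T)$.

The elements of $H$ are the forms
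$$(x\otimes u,\ y\otimes u')\mapsto\Lambda(x^\dagger y)(u,u'),$$
where $\Lambda\colon\cC\to\Bi(W)$ is an arbitrary linear map. Such a form lies in $H^{\geq 0}$ if and only if $\Lambda$
vanishes on $1$, $D$ and $D^\dagger$. These span $\Ker(\lambda)$, because $\Ker(\lambda)$ is $\dagger$-stable. Therefore
$H^{\geq 0}$ consists of the forms $\langle\ ,\ \rangle\otimes\beta$ with $\beta\in\Bi(W)$.

The component of degree 0 of $\langle\ ,\ \rangle\otimes\beta$ is $\beta$ on $V_{-1}\times V_1$, is $\epsilon\beta$ on
$V_1\times V_{-1}$, and is $\langle\ ,\ \rangle\otimes\beta$ on $V_0\times V_0$. It determines $\beta$. By our normalisation
of $\lambda$, it is integral on $T\times T$ if and only if $\beta\in M(W_-,W_0,W_+)$. Finally, exchanging the arguments
replaces $\beta$ by $\epsilon\tau(\beta)$. $\Box$

\medskip

\noindent{\em Proof of Theorem \ref{b} (ii).} If $m<136\,b$, the required lower bound is negative. So assume that
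$m\geq 136\,b$, and let $\ell\geq 1$ be the largest integer with $68\,b\cdot 2^\ell\leq m$. Put $w=34\cdot 2^\ell$.
Propositions \ref{words}, \ref{three} and \ref{embed} give a lattice $T'$ in a free $\cC$-module $V'$ of rank $w$ such that
$$t_0\bigl(L(H(V'),T')\bigr)\geq\frac{4^\ell}{2\ell}-2w.$$
The sign in Proposition \ref{embed} does not matter, since Proposition \ref{three} bounds both $t_0$ and~$t_1$.

As a left $\cC$-module, $\cC$ is contained in $\End(V_B)\cong V_B^{\oplus 2b}$. Since $\cC$ is semisimple and $2bw\leq m$, we
can write $V_B^{\oplus m}=V'\oplus V''$ for some $\cC$-module $V''$. Choose any lattice $T''\subset V''$, and let $A$ be the
abelian variety isogenous to $B^m$ that is attached to $T'\oplus T''$. By (\ref{power}) we have
$$L_A\cong L(H(V'\oplus V''),T'\oplus T'').$$
Restriction of forms to $V'$ and extension by zero show that $L(H(V'),T')$ is a $\tau$-equivariant direct summand of $L_A$.
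Now Proposition \ref{formula} gives
$$n(A)\geq\frac{4^\ell}{2\ell}-2w-2bm.$$
The theorem follows because $2^\ell>m/(136\,b)$, $\ell\leq\log_2m$, $2w\leq bm$ and $2\cdot136^2<200^2$.~$\Box$

\subsection{The function $g(n)$}\label{gn}

To obtain a prescribed value of $n(A)$, and not just a large one, we need the following lemma.

\begin{lem}\label{step}
If $A'\to A$ is an isogeny of degree $2$ between abelian varieties of dimension $g$, then $|n(A)-n(A')|\leq 6g$.
\end{lem}
{\em Proof.} The lattice $T'=T_{A'}$ has index 2 in $T=T_A$. So $T^*\otimes T^*$ has index $2^{4g}$ in
$T'^*\otimes T'^*$, and the order of $L_{A'}/L_A$ is at most $2^{4g}$. The long exact sequence of Tate cohomology gives
$|t_0(L_A)-t_0(L_{A'})|\leq 4g$. Now use Proposition \ref{formula}. $\Box$

\medskip

\noindent{\em Proof of Theorem \ref{c}.} The inequalities $N(g)<g^2/3$ and $g(n)>\sqrt{3n}$ follow from
Theorem \ref{a} (i). Theorem \ref{a} (iii), applied to a product of pairwise non-isogenous CM elliptic curves, gives
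$N(g)\geq g-1$ and $g(n)\leq n+1$. These bounds determine $g(n)$ for $n\leq 3$.

Let $E$ be a complex elliptic curve with $\End(E)=\Z$. By Theorem \ref{b} (ii) there is a constant $c>0$ such that for
all large $g$ some abelian variety $A$ isogenous to $E^g$ has $n(A)\geq cg^2/\log g$. After decreasing $c$, the finitely
many remaining $g\geq 2$ are covered by $N(g)\geq g-1$. This proves (i).

For the remaining bound in (ii) we can assume that $n$ is large. We can then find $g=O(\sqrt{n\log n})$ and a lattice in
$V_{E^g}$ whose attached abelian variety $A$ has $n(A)\geq n$. By construction, $A$ is a quotient of $E^g$ by a finite
2-group, so it is connected to $E^g$ by a chain of isogenies of degree 2. By \cite[Cor.~3.9]{OSVZ} we have
$n(A_1\times A_2)=n(A_1)+n(A_2)$ for all abelian varieties $A_1$ and $A_2$; in particular $n(E^g)=0$. So Lemma \ref{step}
shows that some member $A_1$ of the chain satisfies
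$$0\leq n-n(A_1)\leq 6g.$$
Theorem \ref{a} (iii) provides an abelian variety $A_2$ of dimension at most $6g+1$ with $n(A_2)=n-n(A_1)$. The product
$A_1\times A_2$ has dimension at most $7g+1$, and its invariant Brauer group is $(\Z/2)^n$. $\Box$

\begin{rem}{\rm
The lower bound $cg^2/\log g$ also holds for principally polarised abelian varieties of large dimension $g$, with a smaller
constant. Indeed, $A'=(A\times A^\vee)^4$ has a principal polarisation by Zarhin's trick \cite{Zar85}, and $n(A')\geq 4n(A)$
by additivity. Products with elliptic curves give the dimensions not divisible by 8.}
\end{rem}

\begin{rem}{\rm
The logarithm enters only through Proposition \ref{words}. A sequence of configurations as in Proposition \ref{three},
with $w$ growing geometrically and $\nu/w^2$ bounded away from zero, would remove it from Theorems \ref{b} and \ref{c}.
We have not been able to find such a sequence, or to show that none exists.}
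\end{rem}

\end{document}
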